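\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shV}{\mathscr{V}}
\newcommand{\shH}{\mathscr{H}}
\newcommand{\shK}{\mathscr{K}}
\newcommand{\Sb}{\bar{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The degree of the locus of Hodge classes]{The degree of the locus of Hodge classes in a variation of mixed Hodge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

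\begin{abstract}
In an admissible variation of mixed Hodge structure, the locus of Hodge classes of norm at most $T$ has degree $O(T^{\rho+\eps})$, where $\rho$ is the largest rank of the group of integral classes in $W_0\cap F^{-1}$. We also show that if the Hodge filtration is algebraic, the algebraicity theorem of Brosnan, Pearlstein, and Schnell needs admissibility only in the weights $0$, $-1$, $-2$.
\end{abstract}
\maketitle

\section{Introduction}

Brosnan, Pearlstein, and Schnell \cite{BPS}, building on work of Cattani, Deligne, and Kaplan \cite{CDK}, showed that the components of the locus of Hodge classes in an admissible variation extend over the boundary. Over an algebraic base they are therefore algebraic. We prove the following quantitative form of this result.

\begin{thm}\label{thm:main}
Let $\shV$ be an admissible, graded polarized variation of integral mixed Hodge structure on a connected quasi-projective manifold $S\subseteq\PP^N$. Let $N_k(T)$ be the sum of the degrees of the irreducible components of $\Hdg(\shV)$ that have dimension $\dim S-k$ and norm at most $T$. For every $\eps>0$ there is a constant $C$ such that
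\[
 N_k(T)\le C\,T^{\rho_k+\eps}\qquad(T\ge1).
\]
Here $\rho_k$ is the largest dimension of a rational mixed Hodge substructure $M\subseteq W_0V_s$, for any $s\in S$, such that $F^{-1}M_\CC=M_\CC$ and $\dim M_\CC/F^0M_\CC\le k$.
\end{thm}

Components of every dimension are counted, including isolated points and components of excess dimension. Put $N(T)=\sum_kN_k(T)$.

\begin{cor}\label{cor:rank}
Let $r_p$ be the largest rank of $V_{s,\ZZ}\cap W_0\cap F^p$ for $s\in S$. For every $\eps>0$ there are $c,C>0$ such that, for $T\ge1$,
\[
 c\,T^{r_0}\le N(T)\le C\,T^{r_{-1}+\eps},
 \qquad N_k(T)\le C\,T^{h^{0,0}+2k+\eps}.
\]
\end{cor}

Let us explain the terms. The set $\Hdg(\shV)$ consists of the pairs $(s,v)$ with $v\in V_{s,\ZZ}\cap W_0\cap F^0$. It is a closed analytic subset of the vector bundle underlying $\shV$. The \emph{norm} of $v$ is $Q(u,u)^{1/2}$, where $u$ is the image of $v$ in $\Gr^W_0$ and $Q$ is the polarization. The \emph{degree} of an irreducible variety $Z$ that is quasi-finite over $S$ is the number of its points over a general linear subspace of codimension $\dim Z$. For a reducible variety we add the degrees of all components.

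Let $\theta$ be the Higgs field of $\shV$. If $s$ is a smooth point of a subvariety $Y\subseteq S$ and $v\in F^0W_0V_s$, put
\[
 E_Y(v)=F^0W_0V_s+\theta(T_sY)v\subseteq F^{-1}W_0V_s.
\]
A Hodge class $v$ is \emph{transversal} if $E_S(v)=W_0V_{s,\CC}$. When such a class exists, we obtain the exact order of growth.

\begin{thm}\label{thm:exact}
Let $r$ be the rank of $W_0\shV$. If $\shV$ has a transversal Hodge class, then $cT^r\le N(T)\le CT^r$. Otherwise $N(T)=O(T^{r-1+\eps})$ for every $\eps>0$.
\end{thm}

For example, the first case holds for the tautological extension of $\ZZ(0)$ by $H_1(A)$ on a semi-abelian variety $A$, for the variation $\mathrm{Sym}^2H^1(1)$ on a modular curve, and for external direct sums of these. Thus the exponent in Theorem~\ref{thm:main} cannot be lowered in general. We do not know whether $\eps$ can always be omitted.

Corollary~\ref{cor:rank}, applied to an extension of $\ZZ(0)^m$, gives a bound for zero loci.

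\begin{cor}
Let $\nu_1,\dots,\nu_m$ be admissible extensions of $\ZZ(0)$ by a graded polarized variation $\shH$ of negative weights on $S$. Let $\sigma$ be the largest rank of $H_{s,\ZZ}\cap F^{-1}$. Then
\[
 \sum_{a\in\ZZ^m,\ |a|\le T}\deg Z(a_1\nu_1+\dots+a_m\nu_m)=O(T^{m+\sigma+\eps}).
\]
\end{cor}

The finiteness of $N(T)$ follows from \cite{BP,BPS}; see \cite{BBKT} for an o-minimal proof. These papers give no rate of growth. For pure variations, Urbanik \cite{Urb} proved polynomial bounds for degrees of Hodge loci by counting lattice points in orbits of Siegel sets. The exponent in his general bound is quadratic in the rank. Tayou and Tholozan \cite{TT} proved equidistribution of the transversal part in the pure case, and Grimm and Monnee \cite{GM} formulated counting conjectures. The results of \cite{BKU,BU,GZ,KT,Kh} describe when Hodge loci and torsion loci are dense.

The proof of Theorem~\ref{thm:main} has three steps. First, near the boundary a Hodge class of norm $T$ has flat coordinates of size $O(T^2)$. Counting all such vectors would give only the exponent $2r$. Next, following the strategy of Pila and Zannier \cite{PZ}, we combine the Pila--Wilkie theorem with the Ax--Schanuel argument of \cite{BCFN}. This places the classes on $O(T^\eps)$ subvarieties of bounded degree. Finally, on each of these we descend the weight filtration as in \cite{BPS}. The normal functions that occur now take values in abelian schemes and tori, so B\'ezout's theorem applies to their zero loci.

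The Ax--Schanuel argument also allows us to weaken the hypothesis of \cite{BPS}. We call the Hodge filtration \emph{algebraic} if it is so for the algebraic structure in which the connection has regular singularities. This is weaker than admissibility.

\begin{thm}\label{thm:nonadm}
Let $\shV$ be a graded polarized variation of integral mixed Hodge structure on $S$ with algebraic Hodge filtration. Let $\shK\subseteq W_{-1}\shV$ be a subvariation such that $W_0\shV/\shK$ is admissible. Let $Z$ be an irreducible component of $\Hdg(\shV)$ containing a point $(s,v)$ with $K_{s,\QQ}\cap F^{-1}=0$. Then $Z$ is algebraic and finite over $S$. In particular, this holds for every component if $W_0\shV/W_{-3}\shV$ is admissible.
\end{thm}

\section{Admissibility}\label{s:adm}

We collect the estimates that follow from admissibility \cite{SZ,Kash}. We may assume that $\shV=W_0\shV$, that the quotients $\Gr_j=\Gr_j^W\shV$ are torsion free, and that their polarizations are integral. For upper bounds we may pass to a finite \'etale cover of $S$ with any projective embedding, since by B\'ezout's theorem this changes degrees by bounded factors. So we assume that the monodromy is trivial modulo $3$, hence neat, and that the closure $\Sb$ of $S$ is smooth with a normal crossing boundary $D$. The local monodromy is then unipotent.

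Cover $\Sb$ by finitely many relatively compact coordinate polydisks in which $D=\{s_1\cdots s_l=0\}$. For $j\le l$ write $s_j=e^{2\pi i(x_j+iy_j)}$, with $y_j>1$. Restricting each $x_j$ to an interval of length less than $1$, we obtain a finite cover of $S$ by simply connected open sets $U$, called \emph{charts}. Put $y=\max(1,y_1,\dots,y_l)$. The estimates quoted below are usually stated for $l=\dim S$. The general case follows by covering a disk with two punctured disks.

On a chart we identify the fibers of the local system with a lattice $V_\ZZ$, with a fixed Euclidean norm $|\cdot|$. Hodge norms on the $\Gr_j$ are written $\|\cdot\|$. \emph{Definable} means definable in $\RR_{\mathrm{an,exp}}$; we use the standard facts in \cite{vdD,vdDM}. The Hodge filtration is definable on each chart, because it extends to subbundles of the canonical extension. The letters $c,C$ denote positive constants that depend only on $S$, $\shV$, and the numbers $\eps$ and $d$ where these occur.

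By \cite[\S4]{BKT}, each chart has finitely many rational bases of $\Gr_0$ with the following property. At every $s\in U$, one of them is \emph{reduced} for the Hodge form $h$: with $\lambda_i=\|e_i\|$,
\begin{equation}\label{eq:red}
 |h(e_i,e_j)|\le C\lambda_i^2,\qquad
 \sum_i u_i^2\lambda_i^2\le C\Bigl\|\sum_i u_ie_i\Bigr\|^2\quad(u_i\in\RR).
\end{equation}
We scale the bases so that integral vectors have integral coordinates. Given $T\ge1$, let $\mu_i$ be the point of $[T^{-1},T]$ closest to $\lambda_i$.

\begin{lem}\label{lem:size}
Let $v$ be a Hodge class of norm at most $T$ at $s\in U$. Write its image in $\Gr_0$ as $u=\sum u_ie_i$, in a basis that is reduced at $s$. Then $|u_i|\le CT/\mu_i$ and $|v|\le CT^2$.
\end{lem}

\begin{proof}
We have $\|u\|\le T$, so $|u_i|\le CT/\lambda_i$. Since $u$ has type $(0,0)$ and the $u_i$ are integers,
\[
 |Q(u,e_j)|=|h(u,e_j)|\le C\sum_i|u_i|\lambda_i^2\le C\sum_iu_i^2\lambda_i^2\le CT^2.
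\]
Hence also $|u_i|\le CT^2$, which proves the first assertion. The grading of $W$ given by the $\mathfrak{sl}_2$-splitting is bounded on $U$. This is the boundedness theorem of \cite[\S2]{BP}, which rests on \cite{KNU}. The grading is functorial, so $v$ is the lift of $u$ that it determines. Thus $|v|\le C|u|$.
\end{proof}

A normal function $\nu$ of weight $-1$ is locally given by a real vector-valued function $b$. Its \emph{Betti form} is the closed semipositive $(1,1)$-form $\beta_\nu(\xi,\eta)=\pm Q(db(\xi),db(\eta))$, which satisfies $\beta_\nu(\xi,i\xi)=\|db(\xi)\|^2$. Let $\beta$ be the Betti form of $\shV/W_{-2}$, viewed as a normal function for $\Hom(\Gr_0,\Gr_{-1})$. Let $\kappa$ be the Chern form of $\bigotimes_p\det F^p\Gr_{-1}$. Up to a positive constant, it is the squared norm of the Higgs field of $\Gr_{-1}$. Finally, let $\delta_s\colon\Gr_0\to\Gr_{-2}$ be induced by Deligne's splitting operator for $V_s$ \cite[(2.20)]{CKS}.

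\begin{lem}\label{lem:curve}
For every curve $\Sigma$ that is quasi-finite over $S$, we have $\int_\Sigma(\beta+\kappa)\le C\deg\Sigma$. On every chart, $\|\delta_s\|\le Cy$.
\end{lem}

\begin{proof}
The function $b$ defining $\beta$ is the unique real splitting of $V_s/W_{-2}$. On a chart it is definable, and it is bounded by the theorem just quoted. The mass of $\beta$ is therefore controlled by integrals of absolute Jacobians of bounded definable maps. These are finite, because the number of isolated points in the fibers of a definable map is bounded. The mass of $\kappa$ is finite by the Schwarz lemma.

By the Skoda--El Mir theorem, $\beta+\kappa$ extends to a closed positive current $\alpha+dd^c\varphi$ on $\Sb$, with $\alpha$ smooth and $\varphi$ quasi-plurisubharmonic and smooth on $S$. Its pullback to the smooth completion of $\Sigma$ is a positive measure of mass $\int_\Sigma\alpha\le C\deg\Sigma$. This proves the first assertion.

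By \cite[\S7]{BP} (see also \cite[\S1]{HP}), we can write $F_s=\gamma_sF'_s$, where $F_s'$ stays in a compact subset of the classifying space. Here $\gamma_s$ is real, preserves $W$, and acts on $\Gr_j$ as $y^{-j/2}$ times an isometry of the polarization. Deligne's operator is equivariant under $\gamma_s$, and the second assertion follows.
\end{proof}

\section{Monodromy}\label{s:mon}

Let $Y$ be a connected normal variety mapping to $S$. Let $G$ be the Zariski closure of its monodromy group at $s\in Y$, and let $\g$ be the Lie algebra of $G$. The group $G$ is defined over $\QQ$, and is connected by neatness. We use the following facts \cite{Andre}.
\begin{itemize}
\item[(M1)] $G/[G,G]$ is a vector group.
\item[(M2)] $\g$ is a mixed Hodge substructure of $W_0\End V_s$. If $s$ is a smooth point, then $\theta(T_sY)\subseteq\Gr_F^{-1}\g$.
\item[(M3)] A $G$-stable mixed Hodge substructure of $V_s$ extends to a subvariation.
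\end{itemize}
The first holds because $G$ acts on $\Gr^W$ through a semisimple group, by Deligne's theorem; it does not require admissibility. It implies that $G$ is the stabilizer of its invariants in some tensor space. By the theorem of the fixed part, the invariants in any tensor space form a constant subvariation. Since $\g$ is their annihilator, (M2) follows. For (M3), consider the top exterior power of the substructure.

Fix a chart $U$, and let
\[
 \mathcal R=\{(s,v)\in U\times V_\RR: v\in F^0_s\}.
\]
A \emph{pair} $(Y,B)$ consists of irreducible closed subvarieties $Y\subseteq S$ and $B\subseteq V_\CC$. Its degree is the larger of the two degrees. For $s\in Y^\reg\cap U$, let $G_{Y,s}$ be the algebraic monodromy group of $Y^\reg$ at $s$. A point $(s,v)\in\mathcal R$ is \emph{adapted} to $(Y,B)$ if
\[
 s\in Y^\reg,\qquad v\in B^\reg,\qquad G_{Y,s}B=B,\qquad T_vB\subseteq E_Y(v).
\]

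The next lemma uses only (M1) and the algebraicity of the Hodge filtration. The proof of the equality $\mathfrak k=\g$ in it is the argument of Bl\'azquez-Sanz, Casale, Freitag, and Nagloo \cite{BCFN}.

\begin{lem}\label{lem:AS}
Let $X\subseteq\mathcal R$ be a connected real analytic manifold. Let $Y\subseteq S$ and $A\subseteq V_\CC$ be the Zariski closures of its projections. Suppose that $X\to V_\RR$ has generic rank $\dim A$. Then the points $(s,v)$ that are adapted to $(Y,\overline{G_{Y,s}A})$ are dense in $X$.
\end{lem}

\begin{proof}
Shrinking $X$ does not change $Y$ or $A$. So it is enough to find one such point, and we may assume that $X$ lies over $Y^\reg$. Write $G=G_{Y,s}$.

Let $\phi_0$ be the flat frame on $U$. The frames $\phi=\phi_0\gamma$ with $\gamma\in G(\CC)$, and their analytic continuations, form a principal bundle $\mathcal P\to Y^\reg$. It is algebraic, because invariant flat tensors of a regular connection are algebraic. Its connection form $\Omega=\gamma^{-1}d\gamma$ is also algebraic. Let $R\subseteq A\times\mathcal P$ be the Zariski closure of
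\[
 \hat X=\{(v,\phi_0(s)):(s,v)\in X\}.
\]
It is irreducible. Let $R^\circ\subseteq R^\reg$ be the open set where $\Omega$ has maximal rank.

Near a point of $\hat X\cap R^\circ$, the map $\gamma$ is a submersion from $R$ onto a submanifold of $G$. Hence $\Omega(T_xR)$ depends only on $\gamma(x)$ there. Now $\gamma=1$ on $\hat X$, and every nonempty open subset of $\hat X$ is Zariski dense in $R$. It follows that $\Omega(T_xR)$ is a fixed subspace $\mathfrak k\subseteq\g_\CC$ for all $x\in R^\circ$. By the Maurer--Cartan equation, it is a Lie subalgebra.

All analytic continuations of $\gamma$ on $R^\circ$ stay in the connected analytic subgroup with Lie algebra $\mathfrak k$. This subgroup therefore contains the monodromy group of $R^\circ$. The latter has finite index in that of $Y^\reg$, since $R^\circ\to Y^\reg$ is dominant. So the subgroup is Zariski dense in $G$. This gives $\mathfrak k\supseteq[\g,\g]$ by \cite[7.9]{Borel}, and then $\mathfrak k=\g_\CC$ by (M1).

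The algebraic condition $\phi(v)\in F^0$ holds on $\hat X$, and hence on $R$. Differentiate it at a point of $\hat X\cap R^\circ$. For a tangent vector to $R$ with $A$-component $\dot v$, on which $\Omega$ takes the value $\xi$, we obtain
\[
 \dot v+\xi v\in E_Y(v).
\]
At a general point of $X$, the vectors tangent to $\hat X$ give $T_vA\subseteq E_Y(v)$, by the hypothesis on the rank. Since $\xi$ can be any element of $\g_\CC$, we also get $\g v\subseteq E_Y(v)$. Finally, a general $v\in A$ is a smooth point of $\overline{GA}$ with tangent space $T_vA+\g_\CC v$, by generic smoothness and equivariance of the map $G\times A\to\overline{GA}$.
\end{proof}

We need this lemma with bounds on the degrees; compare the Ax--Schanuel theorem in families of \cite{BU}.

\begin{prop}\label{prop:pairs}
Let $(X_p)_{p\in P}$ be a definable family of subsets of $\mathcal R$ such that each $X_p\to V_\RR$ has finite fibers. Let $(L_p)$ be a definable family of linear subspaces of $\PP^N$, with $X_p$ lying over $L_p$. For every $\eps>0$ there is an integer $d$ with the following property. For all $p$ and all $H\ge1$, there are at most $dH^\eps$ pairs $(Y,B)$ of degree at most $d$, with $Y\subseteq L_p$, such that every $(s,v)\in X_p$ with $v\in V_\ZZ$ and $|v|\le H$ is adapted to one of them.
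\end{prop}

\begin{proof}
Apply definable triviality to the family of all $Y^\reg$ of bounded degree, compatibly with the charts and the components of their intersections. The transition matrices of the local system are constant on these components. Hence $G_{Y,s}$ takes finitely many values, each on a definable set of $(Y,s)$. In particular, being adapted to a pair of bounded degree is a definable relation.

We use induction on $m=\max_p\dim X_p$, starting with the empty family. By the Pila--Wilkie theorem in the form \cite[Theorem~3.6]{Pila}, the integral points of size at most $H$ in the projection of $X_p$ lie in $O(H^{\eps/2})$ blocks. The blocks are subsets of this projection, they come from finitely many definable families, and each lies in a real algebraic set of its own dimension. Replace the $X_p$ by the preimages of the blocks. Then the Zariski closure $A_p$ of the projection of $X_p$ has dimension at most $m$.

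We claim that for some $d$, and every $p$, there are at most $d$ pairs of degree at most $d$, with $Y\subseteq L_p$, whose adapted points cover $X_p$ up to a set of dimension less than $m$. By definable choice, the remaining sets can be taken to form a definable family. The induction hypothesis, with $\eps/2$, then finishes the proof.

We prove the claim by induction on $\dim P$. By analytic cell decomposition, we may assume that $P$ is a connected analytic manifold and that the family is analytically isomorphic to $P\times(0,1)^m$. Let $Y_p\subseteq L_p$ be the Zariski closure of the image of $X_p$ in $S$. Each value of the Hilbert function of $Y_p$ or $A_p$ is the dimension of the span of finitely many functions on $(0,1)^m$ that depend analytically on $p$. It is therefore constant outside a nowhere dense subset of $P$. By Baire's theorem, $\deg Y_p$ and $\deg A_p$ are constant on a dense subset of $P$.

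For these $p$, only finitely many groups $G_{Y_p,s}$ occur, so the varieties $\overline{G_{Y_p,s}A_p}$ are bounded in number and degree. Lemma~\ref{lem:AS} proves the claim for these $p$, with a fixed $d$. The set of all $p$ for which the claim holds with this $d$ is definable and dense. Its complement has smaller dimension than $P$.
\end{proof}

\section{Zero loci}

In this section we estimate one step in the descent along the weight filtration. Let $j\ge1$, and let $Z$ be an irreducible normal variety, quasi-finite over $S$. Let $u$ be a flat section of $\shV/W_{-j}$ on $Z$ that is everywhere a Hodge class of norm at most $T$, where $T\ge1$. It determines an admissible normal function $\nu$ for $\Gr_{-j}$. Its zero locus $Z'$ is algebraic \cite{BP}, and is the set where $u$ lifts to a Hodge class of $\shV/W_{-j-1}$. The lift is unique, and is a flat section on $Z'$.

\begin{prop}\label{prop:lift}
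Let $v$ be the lift of $u$ at some point of $Z'$, and let $\g$ be the monodromy Lie algebra of $Z$ at that point. If $\g v\subseteq F^{-1}$, then
\[
 \deg Z'\le C\,T^{\dim\g v}\deg Z,
\]
where $C$ is independent of $Z$ and $u$.
\end{prop}

\begin{proof}
Put $I=\g v$. Since $u$ is invariant, $I\subseteq\Gr_{-j}$. By (M2), $\xi\mapsto\xi v$ is a morphism of mixed Hodge structures. Thus $I$ is a Hodge substructure, and $I=(W_{-j}\g)v$ by strictness. For $\xi\in\g$ and $\eta\in W_{-j}\g$ we have $\eta\xi v=0$, so $\xi\eta v=[\xi,\eta]v\in I$. By (M3), both $I$ and $\QQ v+I$ extend to subvariations on $Z$.

It follows that $\nu$ comes from a normal function for $I_\ZZ=I\cap\Gr_{-j,\ZZ}$, which we also call $\nu$. It has the same zero locus, because $\Gr_{-j,\ZZ}/I_\ZZ$ is torsion free of negative weight. If $I=0$, then $Z'=Z$. Since $I_\CC\subseteq F^{-1}\cap\bar F^{-1}$, only the cases $j=1$ and $j=2$ remain.

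We use the following form of B\'ezout's theorem. Suppose that all components of $Z'$ have codimension at most $g$, and let $\Lambda\ge1$. Suppose also that
\begin{itemize}
\item[$(*)$] for every irreducible closed $Z_1\subseteq Z$ not contained in $Z'$, the set $Z'\cap Z_1$ lies in a divisor of $Z_1$ of degree at most $\Lambda\deg Z_1$.
\end{itemize}
Start with $Z$, and repeatedly replace each component not contained in $Z'$ by such a divisor. Every component of $Z'$ of codimension $i$ appears after $i$ steps. Hence $\deg Z'\le(g+1)\Lambda^g\deg Z$. The degree in $(*)$ is computed by counting points on a general linear curve section $\Sigma$ of $Z_1$, and $\deg\Sigma=\deg Z_1$.

\smallskip
\emph{The case $j=1$.} Write $\dim I=2g$. Then $\nu$ is a section of an abelian scheme of relative dimension $g$. It is algebraic, since its graph is the zero locus of an admissible normal function on the total space. We must prove $(*)$ with $\Lambda=CT^2$.

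A finite \'etale cover of $Z$ multiplies $\deg Z$ and $\deg Z'$ by the same number. After such a cover we can enlarge $I_\ZZ$ to a local system on which $Q$ is unimodular, and choose any level structure. The old zero locus is open and closed in the new one, so we may use the new one. The Betti form is unchanged. Since $\|db(\xi)u\|\le T\|db(\xi)\|$, it satisfies $\beta_\nu\le T^2\beta$. The Chern form $\kappa_I$ of the Hodge bundle of $I$ satisfies $0\le\kappa_I\le C\kappa$.

Consider the theta functions
\[
 \vartheta_a(z,\tau)=\sum_{n\in\ZZ^g+a}e^{4\pi i\,n\cdot\tau n+8\pi i\,n\cdot z},
 \qquad a\in\tfrac14\ZZ^g/\ZZ^g.
\]
We recall their classical properties \cite{Igusa}. At a suitable level, they are algebraic sections of a line bundle on the universal abelian variety, and they embed each fiber in projective space. The line bundle has the metric
\[
 \|\vartheta_a\|=(\det\im\tau)^{1/4}e^{-4\pi\im z\cdot(\im\tau)^{-1}\im z}|\vartheta_a|,
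\]
whose Chern form is a fixed positive combination of the Betti form and the Chern form of the Hodge bundle. The function $\sum_a\|\vartheta_a\|^2$ is invariant under the modular group, and is $O((\det\im\tau)^{1/2})$ on the Siegel fundamental domain.

The locus $Z'$ is cut out by the sections $\vartheta_a(\nu)\vartheta_{a'}(0)-\vartheta_{a'}(\nu)\vartheta_a(0)$. Choose one, say $f$, that does not vanish identically on $Z_1$. At a puncture of $\Sigma$ with local coordinate $t$, the reduced period matrix is $O(\log(1/|t|))$. Hence $\log\|f\|\le O(\log\log(1/|t|))$. The punctures therefore make a nonpositive contribution in the Poincar\'e--Lelong formula. By Lemma~\ref{lem:curve}, the number of zeros of $f$ on $\Sigma$ is at most
\[
 C\int_\Sigma(\beta_\nu+\kappa_I)\le CT^2\deg\Sigma.
\]

\emph{The case $j=2$.} Write $\dim I=g$. We must prove $(*)$ with $\Lambda=CT$. Now $I$ has type $(-1,-1)$, so its monodromy is finite, and trivial by neatness. Nonzero vectors in $I_\ZZ$ have Hodge norm at least $1$. By Mahler's transference theorem \cite[VIII.5]{Cassels}, there are linearly independent $\chi_1,\dots,\chi_g\in\Hom(I_\ZZ,\ZZ)$ of norm at most $C$.

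The normal function takes values in $I_\CC/I_\ZZ$. Put $f_a=\exp(2\pi i\chi_a(\nu))$. Then $Z'$ is open and closed in $\{f_1=\dots=f_g=1\}$, and we replace it by this set. By functoriality of Deligne's operator, $\im\nu=\pm\delta_s(\bar u)$, where $\bar u$ is the image of $u$ in $\Gr_0$. Lemma~\ref{lem:curve} gives $\bigl|\log|f_a|\bigr|\le CTy$. Thus $f_a$ is algebraic, with poles bounded by the pullback of $mD$ for an integer $m\le CT$. If $f_a-1$ does not vanish identically on $Z_1$, it has at most $CT\deg\Sigma$ zeros on $\Sigma$.
\end{proof}

\section{The locus of Hodge classes}

We begin with the top quotient $\Gr_0$. The bound $CT/\mu_i$ in Lemma~\ref{lem:size} may be much larger than $T$, but the polarization pairs large coordinates with small ones.

\begin{prop}\label{prop:pure}
Let $Y\subseteq S$ be an irreducible closed subvariety. Let $\bar B$ be a monodromy invariant closed subvariety, of pure dimension $m$, in a fiber of $\Gr_{0,\CC}$ over $Y^\reg$. Suppose that both have degree at most $d$. Consider the components of $\Hdg(\Gr_0|_{Y^\reg})$ of norm at most $T$ whose class $u$ is a smooth point of $\bar B$ such that $Q$ is nondegenerate on $T_u\bar B$. Their total degree is at most $CT^m(\log2T)^r$.
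\end{prop}

\begin{proof}
For each $e$, cut the components of dimension $e$ with a general linear subspace $L$ of codimension $e$. In a chart, each resulting point $(s,u)$ has $s$ isolated in
\[
 \{s'\in U\cap Y^\reg\cap L:u\in F^0_{s'}\}.
\]
These sets form a definable family, so they have boundedly many isolated points. It is therefore enough to count the vectors $u$ in each chart. The set $U\cap Y^\reg$ has boundedly many components, and over each of them $\bar B$ is a fixed variety of degree at most $d$. Fix such a component and a reduced basis. Fix also each $\mu_i$ up to a factor of $2$. There are $O((\log2T)^r)$ choices.

If $Q(e_i,e_j)\ne0$, then $\lambda_i\lambda_j\ge|Q(e_i,e_j)|\ge c$. It follows that $\mu_i\mu_j\ge c$, because truncation to $[-\log T,\log T]$ is odd, monotone, and $1$-Lipschitz. Let $p_J$ be the Pl\"ucker coordinates of $T_u\bar B$. Nondegeneracy says that
\[
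 \sum_{|J|=|J'|=m}p_Jp_{J'}\det\bigl(Q(e_i,e_j)\bigr)_{i\in J,\,j\in J'}\ne0.
\]
Take a nonzero term, and a nonzero term in its determinant. We find that $\prod_{J}\mu_i\prod_{J'}\mu_j\ge c$. Exchanging $J$ and $J'$ if necessary, we obtain
\begin{equation}\label{eq:prod}
 p_J\ne0,\qquad\prod_{i\in J}\mu_i\ge c.
\end{equation}
The projection of $\bar B$ to the coordinates in $J$ is \'etale at $u$. Each of its fibers has at most $d$ isolated points. By Lemma~\ref{lem:size}, the number of vectors $u$ for a given $J$ is at most $d\prod_{i\in J}(1+CT/\mu_i)$. Since $\mu_i\le T$, this is $O(T^m)$ by \eqref{eq:prod}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be a general linear subspace of codimension $\dim S-k$. Then $N_k(T)$ is at most the number of isolated points of norm at most $T$ in $\Hdg(\shV|_{S\cap L})$. We count those in a chart $U$.

Let $X_L$ be the set of $(s,v)\in\mathcal R$ such that $s$ is an isolated point of $\{s'\in U\cap L:v\in F^0_{s'}\}$. These sets form a definable family, and have finite fibers over $V_\RR$. By Lemma~\ref{lem:size} and Proposition~\ref{prop:pairs}, our points are adapted to $O(T^{\eps/2})$ pairs $(Y,B)$ of bounded degree with $\dim Y\le k$. Fix one pair, and one of the boundedly many components of $Y^\reg\cap U$. Let $G$ be the corresponding monodromy group. It suffices to bound the number of our points that are adapted to $(Y,B)$ and lie over this component by $CT^{\rho_k}(\log2T)^r$.

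The intersection of the conjugates of $B$ under $\mathrm{Aut}(\CC)$ contains all integral points of $B$. It is $G$-stable, and is defined over $\QQ$ by equations of bounded degree. For each of its $\QQ$-irreducible components, let $\bar B$ be the closure of the image in $\Gr_0$. Keep the open set $B'$ of smooth points at which the projection is a submersion to $\bar B^\reg$, and repeat the construction with the complement. This produces boundedly many smooth $G$-stable $\QQ$-varieties $B'\subseteq B$ of bounded degree. We may assume that all our vectors lie in one $B'$.

For one of our points $(s,v)$, let $M=T_vB'$, a rational subspace of $V_s$. By $G$-stability, adaptedness, and (M2),
\begin{equation}\label{eq:M}
 \g_\CC v\subseteq M_\CC\subseteq E_Y(v)\subseteq\g_\CC v+F^0.
\end{equation}
Now $\g v$ is a mixed Hodge substructure, and $M/\g v$ consists of rational Hodge classes of $V_s/\g v$. Hence $M$ is a mixed Hodge substructure. Moreover, \eqref{eq:M} gives $M_\CC\subseteq F^{-1}$ and $\dim M_\CC/F^0M_\CC\le\dim Y\le k$. Thus $\dim M\le\rho_k$. Dividing the points into boundedly many sets, we may assume that the numbers $m_j=\dim\Gr^W_{-j}M$ are the same for all of them.

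The tangent space of $\bar B$ at the image of $v$ is the Hodge substructure $\Gr_0^WM$, on which $Q$ is nondegenerate. Let $Z_1$ be the normalization of the union of those components of $\Hdg(\Gr_0|_{Y^\reg})$ that contain the image of one of our points. Proposition~\ref{prop:pure} gives
\[
 \deg Z_1\le CT^{m_0}(\log2T)^r.
\]

Suppose that we have a normal variety $Z_j$, finite over $Y^\reg$, with a flat Hodge section of $\shV/W_{-j}$. Suppose that for each of our points $(s,v)$ we have marked a point of $Z_j$ over $s$ where this section equals $v\bmod W_{-j}$. Discard the components with no marked point. The monodromy group of each remaining component is contained in $G$. At a marked point, the space $\g v$ of Proposition~\ref{prop:lift} is therefore contained in $\Gr^W_{-j}M$, and hence in $F^{-1}$. Let $Z_{j+1}$ be the normalization of the locus where the section lifts to $\shV/W_{-j-1}$. The marked points lift to it, and Proposition~\ref{prop:lift} gives
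\[
 \deg Z_{j+1}\le CT^{m_j}\deg Z_j.
\]

Once $W_{-j}=0$, the variety $Z_j$ maps with finite fibers to $\Hdg(\shV|_{S\cap L})$. Our points are isolated in the target, so each marked point is a component of $Z_j$. Their number is at most
\[
 \deg Z_j\le CT^{m_0+m_1+\cdots}(\log2T)^r=CT^{\dim M}(\log2T)^r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Clearly $\rho_k\le r_{-1}$. For $M$ as in Theorem~\ref{thm:main}, every Hodge type other than $(0,0)$ has $p=-1$ or $q=-1$. Hence $\rho_k\le h^{0,0}+2k$. For the lower bound, some fiber $V_s$ contains at least $cT^{r_0}$ Hodge classes of norm at most $T$, and a component $Z$ has at most $\deg Z$ points over $s$.
\end{proof}

\section{The transversal locus}

For transversal classes we can remove the logarithm from Proposition~\ref{prop:pure}. The reason is that a chart has width only $1/y$ in the Poincar\'e metric.

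\begin{lem}\label{lem:thin}
Suppose that $\shV$ is pure of weight $0$ and rank $r$. The components of $\Hdg(\shV)$ of norm at most $T$ that contain a transversal class have total degree $O(T^r)$.
\end{lem}

\begin{proof}
We may assume that the only Hodge types are $(1,-1)$, $(0,0)$, and $(-1,1)$. The components in question have codimension $h^{-1,1}$, and their general points are transversal. Passing to a very general linear section, we may assume that $\dim S=h^{-1,1}$. We then count transversal classes in a chart. Let $\mathcal R^\circ\subseteq\mathcal R$ be the open set where $E_S(u)=V_\CC$. The projection $\mathcal R^\circ\to V_\RR$ is a local diffeomorphism, so the $u_i$ are local coordinates on it.

If $y$ is bounded on the chart, then $|u|\le CT$ and the bound is immediate. Otherwise we may assume that $y=y_1$. The norm estimates of \cite{CKS} give $c/y\le\lambda_i\le Cy$, since the monodromy weights lie between $-2$ and $2$. Fix a reduced basis, and a power $R$ of $2$ with $R\le\min(y,T)<2R$. Fix each $\mu_i$ up to a factor of $2$; there are $O((\log2R)^r)$ choices. We show that each choice contributes $O(T^r/R)$. Summing over $R$ then proves the lemma.

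Let $(s,u)$ be one of our classes. By the Schwarz lemma, $\partial/\partial x_1$ lifts to a tangent vector to $\mathcal R^\circ$ whose $V_\RR$-component satisfies $\|\dot u\|\le CT/y$. We may add to $\dot u$ any real vector of type $(0,0)$.

The $Q$-dual basis satisfies $\|e_i^*\|\le C/\lambda_i$, by \eqref{eq:red}. So for a large constant $C_0$, the vectors $e_i^*$ with $\lambda_i>C_0$ span an isotropic subspace. Every real $w$ in this subspace has $\|w^{0,0}\|^2=\|w\|^2/2$. Hence every real functional on it is given by pairing with a real $(0,0)$-vector of comparable norm. We can thus arrange that $\dot u_i=Q(\dot u,e_i^*)=0$ whenever $\lambda_i>C_0$, while keeping $\|\dot u\|\le CT/y$.

Now $\sum_i\dot u_i\,\partial x_1/\partial u_i=1$ and $|\dot u_i|\le CT/(y\lambda_i)$. Therefore some $j$ with $\lambda_j\le C_0$ satisfies
\begin{equation}\label{eq:thin}
 |\partial x_1/\partial u_j|\ge c\,y\lambda_j/T\ge c\,R\mu_j/T.
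\end{equation}
The last inequality is clear if $\lambda_j\ge1/T$. Otherwise it follows from $R\mu_j\le1\le Cy\lambda_j$.

Fix all coordinates except $u_j$. The points of $\mathcal R^\circ$ with these coordinates and with $|\partial x_1/\partial u_j|\ge cR\mu_j/T$ form boundedly many points and arcs, by definability. On each arc, $x_1$ is monotone and varies by less than $1$. So $u_j$ varies by at most $CT/(R\mu_j)$. Since $R\le T$ and $\mu_j\le C$, the arc contains $O(T/(R\mu_j))$ integral points. Lemma~\ref{lem:size} bounds the other coordinates, and $\prod_i\mu_i\ge c$ by \eqref{eq:prod} with $m=r$. The total is $O(T^r/R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By \eqref{eq:M}, the space $M$ in the proof of Theorem~\ref{thm:main} has dimension at most $r-1$ unless $v$ is transversal. So the components with no transversal class contribute $O(T^{r-1+\eps})$ to $N(T)$.

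Suppose that a transversal class $(s,v)$ exists. Then $F^{-1}\shV=\shV$, so the hypothesis of Proposition~\ref{prop:lift} always holds. The image in $\Gr_0$ of a transversal class is transversal. Apply Lemma~\ref{lem:thin} to $\Gr_0$, and then Proposition~\ref{prop:lift} with $j=1$ and $j=2$, normalizing at each step. The components that contain a transversal class are images of components of the resulting variety, so they contribute $O(T^r)$.

For the lower bound, choose a linear subspace $L$ through $s$, transverse to $S$ there, such that $\xi\mapsto\theta(\xi)v$ is an isomorphism from $T_s(S\cap L)$ to $V_{s,\CC}/F^0$. By the implicit function theorem, every vector in some open cone of $V_\RR$ lies in $F^0$ at a point of $S\cap L$ near $s$, and its locus meets $L$ transversally there. The cone contains at least $cT^r$ integral vectors of norm at most $T$, for large $T$. Each gives a transverse intersection of $\Hdg(\shV)$ with $L$, so $N(T)\ge cT^r$.
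\end{proof}

\section{Variations that are not admissible}

\begin{proof}[Proof of Theorem~\ref{thm:nonadm}]
As before, we may assume that $\shV=W_0\shV$ and that the monodromy is neat. Let $Y$ be the Zariski closure of the image of $Z$ in $S$. Choose a small connected open set $X\subseteq Z^\reg$ lying over $Y^\reg$, on which the class is a constant vector $v$. Lemma~\ref{lem:AS}, with $A=\{v\}$, gives $\g v\subseteq F^{-1}$ on $X$.

By \cite{BPS}, the Zariski closure of the image of $Z$ in $\Hdg(\shV/\shK)$ is finite over $Y$, and it dominates $Y$. So $v\bmod\shK$ has a finite orbit under the monodromy of $Y^\reg$. Hence $\g v$ is a rational subspace of $\shK$. By analytic continuation, it stays in $F^{-1}$ along $Z^\reg$, and by continuity also in the limit at any point of $Z$. The hypothesis now gives $\g v=0$.

Thus $v$ extends to a flat section over $Y^\reg$, which is algebraic because the connection is regular. It lies in $F^0$ on a Zariski dense set, and hence everywhere. The closure of its graph is an irreducible algebraic subset of $\Hdg(\shV)$ that contains $X$, so it equals $Z$. Hodge classes of bounded norm are bounded over compact subsets of $S$. Therefore $Z\to S$ is proper with finite fibers.

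For the last assertion, take $\shK=W_{-3}\shV$ and note that $W_{-3}\cap F^{-1}$ contains no nonzero real vector.
\end{proof}

Admissibility cannot be dropped in weight $-2$ or in weight $-1$. On $\CC\times\CC^*$, with coordinates $(s,t)$, the unit $te^{-s}$ defines an extension of $\ZZ(0)$ by $\ZZ(1)$ whose Hodge filtration is algebraic. Its zero locus is the transcendental curve $t=e^s$. Composing with $\CC^*\to\CC^*/q^\ZZ$, where $0<|q|<1$, gives a normal function of weight $-1$ whose zero locus has the same curve as a component.

\end{document}
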